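\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{conj}{Closed-universe recollapse conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sbb}{\mathbb{S}}
\newcommand{\Tbb}{\mathbb{T}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\p}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{Ric}}

\numberwithin{equation}{section}

\title[Ever-expanding closed universes]{Ever-expanding closed universes with positive pressures and the recollapse conjecture}
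\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The closed-universe recollapse conjecture asserts that a spacetime with Cauchy surface $\Sbb^3$ or $\Sbb^1\times\Sbb^2$ has a finite lifetime if it satisfies the dominant energy condition and has non-negative pressures. We disprove it. For both topologies we construct smooth spacetimes whose energy density and principal pressures satisfy $0<p_i\le\rho$, which are foliated by expanding Cauchy surfaces, and in which every causal geodesic is future complete. They consist of a collar, built on an area-preserving path of flat tori, glued to two static cylinders.

A second construction shows that every closed $3$-manifold is the Cauchy surface of a spacetime that satisfies a uniformly strict form of these inequalities and contains an observer who lives forever.
\end{abstract}

\maketitle

\section{Introduction}

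A closed universe is a globally hyperbolic $4$-dimensional spacetime $(\bM,\bg)$ with compact Cauchy surfaces. The basic examples are the spherical Friedmann models filled with dust or radiation, which expand to a largest size and then contract to a singularity in finite time. A moment of maximal expansion forces the scalar curvature of the slice to be non-negative, so most spatial topologies do not allow this behaviour. For $\Sbb^3$ and $\Sbb^1\times\Sbb^2$, on the other hand, recollapse has long been expected to be unavoidable for any reasonable matter. This expectation is discussed by Marsden and Tipler \cite{MT} and by Barrow and Tipler \cite{BT}, and was put forward as a conjecture in terms of energy conditions by Barrow, Galloway and Tipler \cite{BGT}. The formulation below is due to Burnett \cite{Bur95}. It asks only for a finite lifetime, and not for a maximal slice.

\begin{conj}
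Let $(\bM,\bg)$ have a Cauchy surface diffeomorphic to $\Sbb^3$ or $\Sbb^1\times\Sbb^2$. If it satisfies the dominant energy condition and has non-negative pressures, then the lengths of its timelike curves are bounded above.
\end{conj}

The energy conditions are recalled in Section \ref{sec-prelim}. Lin and Wald \cite{LW1,LW2} proved that Bianchi IX universes obeying them cannot expand forever. Burnett proved the conjecture in spherical symmetry \cite{Bur91,Bur95}, which includes the Kantowski--Sachs models; see also Burnett and Rendall \cite{BR} for the existence of maximal slices. In the other direction, there are ever-expanding homogeneous closed universes that obey the dominant and strong energy conditions, such as those of Calogero and Heinzle \cite{CH}, but these rely on negative pressure. To our knowledge the conjecture has remained open without symmetry assumptions.

We show that it is false. Call a spacetime \emph{ordinary} if at each point its Einstein tensor is $\operatorname{diag}(\rho,p_1,p_2,p_3)$ in some orthonormal frame, with $0<p_i\le\rho$. Such a spacetime has positive pressures and satisfies the dominant and strong energy conditions.

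\begin{introthm}[Theorems \ref{thm-construction} and \ref{thm-complete}]\label{thm-A}
Let $M$ be $\Sbb^3$, $\Sbb^1\times\Sbb^2$ or a lens space. There is a smooth ordinary spacetime $((t_0,\infty)\times M,\bg)$ such that
\begin{enumerate}
\item[(i)] the slices $\{t\}\times M$ are Cauchy surfaces of positive mean curvature, and their volume tends to infinity,
\item[(ii)] every timelike or null geodesic is future complete.
\end{enumerate}
This spacetime has no maximal Cauchy surface.
\end{introthm}

If only some observers are required to live forever, then the topology can be arbitrary and the inequalities can be made uniformly strict.

\begin{introthm}[Theorem \ref{thm-any}]\label{thm-B}
Every closed connected $3$-manifold is a Cauchy surface of a smooth ordinary spacetime that contains a future complete timelike geodesic, has no maximal Cauchy surface, and satisfies $\varepsilon\rho\le p_i\le(1-\varepsilon)\rho$ for some constant $\varepsilon>0$.
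\end{introthm}

\begin{rem}
Either theorem disproves the conjecture, and the two constructions are independent. As in the conjecture, the matter is restricted by energy conditions only, and there is no cosmological constant. The analogous questions for vacuum, or for a fixed matter model, are not settled here (see Remark \ref{rem-open}).
\end{rem}

Our method resembles the collar construction of McCormick and Wolff \cite{MW}, which extends that of Mantoulidis and Schoen \cite{MS} to data with non-zero second fundamental form. They replace the fixed cross-section of a symmetric slice by a path of metrics $\gamma(s)$ with a common area form. The momentum density does not see the path. Its speed lowers the energy density by $\frac18|\gamma'|^2$, where the derivative is taken with respect to arclength along the collar. In \cite{MW} this term is a price to be paid for making a sphere round.

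We use a collar of this kind for the gluing step in Section \ref{sec-any}. The same term also appears in our spacetimes, with flat tori as cross-sections, where we look at the remaining components of the Einstein tensor. The amount removed from the energy density is also removed from the pressure along the collar, but it is \emph{added} to the mean of the two tangential pressures. We therefore choose paths that move quickly on purpose. In this way a collar can expand at a rate that would otherwise require negative tangential pressure. The main difficulty in Theorem \ref{thm-A} is to close the two ends of the collar with solid tori that never collapse.

Section \ref{sec-prelim} fixes conventions. In Section \ref{sec-class} we compute the Einstein tensor of the collars and construct the static cylinder that closes their ends. The spacetimes of Theorem \ref{thm-A} are built in Section \ref{sec-construction} and shown to be future complete in Section \ref{sec-complete}. Section \ref{sec-any} proves Theorem \ref{thm-B}, and can be read directly after Section \ref{subsec-einstein}.

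\section{Preliminaries}\label{sec-prelim}

\subsection{Energy conditions}

Spacetimes are smooth, connected and time oriented, with signature $(-,+,+,+)$. We identify the stress-energy tensor with the Einstein tensor $G$. The \emph{dominant energy condition} requires $G(V,W)\ge0$ for all future causal $V,W$. The \emph{strong energy condition} requires $\ric(V,V)\ge0$ for all timelike $V$. The spacetime has \emph{non-negative pressures} if $G(X,X)\ge0$ for all spacelike $X$.

\begin{defn}
A spacetime is \emph{ordinary} if at each point there is an orthonormal frame $e_0,\dots,e_3$, with $e_0$ timelike, in which $G=\operatorname{diag}(\rho,p_1,p_2,p_3)$ and $0<p_i\le\rho$. It is \emph{strictly ordinary} if $0<p_i<\rho$.
\end{defn}

An ordinary spacetime satisfies all three conditions, and $\ric(V,V)>0$ for all timelike $V$. A positive definite form can be diagonalised simultaneously with $\bg$. Hence a spacetime is strictly ordinary if and only if
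\begin{equation}\label{eq-cone}
G\text{ is positive definite and }G(V,W)>0\text{ for all future causal }V,W\neq0.
\end{equation}
This is an open and convex condition on $G$.

A spacelike hypersurface with metric $g$ and second fundamental form $K$ has energy and momentum densities
\begin{equation}\label{eq-constraints}
\mu=\tfrac12\left(R_g+(\tr K)^2-|K|^2\right),\qquad J=\operatorname{div}K-d\tr K.
\end{equation}
These are the components of $G$ that involve the unit normal. Our sign convention is that expanding slices have $\tr K>0$.

\subsection{Maximal slices and lifetimes}

We use Hawking's theorem in the following form \cite[Theorem 9.5.1]{Wald}. If a spacetime obeying the strong energy condition has a spacelike Cauchy surface with $\tr K\le-c<0$, then no future-directed timelike curve starting on that surface is longer than $3/c$.

\begin{lem}\label{lem-nomax}
An ordinary closed universe that contains a future complete timelike geodesic has no maximal Cauchy surface.
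\end{lem}

\begin{proof}
Move a maximal Cauchy surface a short distance to the future along its normal geodesics. The derivative of $\tr K$ is $-|K|^2-\ric(e_0,e_0)<0$, so we obtain a compact Cauchy surface with $\tr K<0$. The given geodesic eventually lies in its future, contradicting Hawking's theorem.
\end{proof}

\section{A class of spacetimes foliated by toroidal collars}\label{sec-class}

\subsection{The Einstein tensor}\label{subsec-einstein}

Let $y,z$ be periodic coordinates on $\Tbb^2$, and let $r>0$, $w$ and $\phi$ be functions of $(t,x)$. We consider the metrics
\begin{equation}\label{eq-metric}
\bg=\Omega^2(-dt^2+dx^2)+r\gamma,\qquad \gamma=e^{2\phi}dy^2+e^{-2\phi}dz^2,\qquad\Omega=r^{-1/4}e^{w}.
\end{equation}
This is the polarised form of the metrics of Gowdy \cite{Gow}. Each slice of constant $t$ is a collar with $\tr_\gamma\p_x\gamma=0$ and $\frac18|\p_x\gamma|^2_\gamma=\phi_x^2$. Write $\p_\pm=\p_t\pm\p_x$ and $\Box=\p_x^2-\p_t^2$, and define
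\begin{equation}\label{eq-EFPD}
\begin{aligned}
E_\pm&=\frac{\p_\pm w\,\p_\pm r}{r}-(\p_\pm\phi)^2-\frac{\p_\pm^2r}{2r},& F&=-\frac{\Box r}{2r},\\
\Pi&=\Box w+\phi_x^2-\phi_t^2-\frac F2,& D&=\Box\phi+\frac{r_x\phi_x-r_t\phi_t}{r}.
\end{aligned}
\end{equation}

\begin{lem}\label{lem-einstein}
Let $e_y,e_z$ be the unit vectors along $\p_y,\p_z$. In the frame $\p_+,\p_-,e_y,e_z$, the only components of $G$ that can be non-zero are
\begin{gather*}
G(\p_\pm,\p_\pm)=2E_\pm,\qquad G(\p_+,\p_-)=2F,\\
\Omega^2G(e_y,e_y)=\Pi-D,\qquad\Omega^2G(e_z,e_z)=\Pi+D.
\end{gather*}
\end{lem}

\begin{proof}
Write $\bg=h+A^2dy^2+B^2dz^2$, with $A=\sqrt r\,e^{\phi}$ and $B=\sqrt r\,e^{-\phi}$. By the curvature formulae for warped products, $G$ is block diagonal, its restriction to the $(t,x)$-plane is
\[
-\frac{\nabla^2A}{A}-\frac{\nabla^2B}{B}+\left(\frac{\Delta_hA}{A}+\frac{\Delta_hB}{B}+\frac{\langle dA,dB\rangle_h}{AB}\right)h,
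\]
and $G(e_y,e_y)=B^{-1}\Delta_hB-\frac12R_h$. Here $\Delta_h=\Omega^{-2}\Box$ and $R_h=-2\Omega^{-2}\Box\log\Omega$.

Since $\nabla_{\p_\pm}\p_\pm=2(\p_\pm\log\Omega)\p_\pm$, we have
\[
G(\p_\pm,\p_\pm)=-\frac{\p_\pm^2A}{A}-\frac{\p_\pm^2B}{B}+2\,\p_\pm\log\Omega\,\frac{\p_\pm r}{r}=2E_\pm.
\]
The $h$-trace of $G$ is $r^{-1}\Delta_hr$ and $h(\p_+,\p_-)=-2\Omega^2$, so $G(\p_+,\p_-)=2F$. Finally,
\[
\Omega^2G(e_y,e_y)=\Box\log\Omega+B^{-1}\Box B=\Pi-D,
\]
and exchanging $y$ and $z$ changes the sign of $\phi$.
\end{proof}

\begin{cor}\label{cor-ordinary}
The metric \eqref{eq-metric} is ordinary wherever
\begin{equation}\label{eq-ordinary}
E_\pm>0,\qquad 0\le F<\sqrt{E_+E_-},\qquad 0<\Pi\pm D\le\sqrt{E_+E_-}.
\end{equation}
If in addition $F>0$, then it is strictly ordinary.
\end{cor}

\begin{proof}
Let $c=(E_-/E_+)^{1/4}$. The vectors $(c\,\p_+\pm c^{-1}\p_-)/2\Omega$, $e_y$, $e_z$ form an orthonormal frame in which $G$ is diagonal, with
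\[
\Omega^2(\rho,p_1,p_2,p_3)=\left(\sqrt{E_+E_-}+F,\ \sqrt{E_+E_-}-F,\ \Pi-D,\ \Pi+D\right).\qedhere
\]
\end{proof}

\subsection{A static cylinder}

Static fluid cylinders with a regular axis are a classical subject; see \cite{BLSZ}. We need an anisotropic one with exact power-law behaviour far from the axis. Fix
\[
\sigma=\frac1{16},\qquad\alpha=\frac{12}{11}.
\]

\begin{lem}\label{lem-cylinder}
There are smooth functions $\phi_s,w_s$ of $\xi\in(0,\infty)$ and constants $\ell,\xi_0>0$ with the following properties.
\begin{enumerate}
\item[(i)] If $y$ and $z$ have period $\ell$, then
\[
\xi^{-1/2}e^{2w_s}(-d\eta^2+d\xi^2)+\xi\left(e^{2\phi_s}dy^2+e^{-2\phi_s}dz^2\right)
\]
extends to a smooth ordinary metric on $\R\times\R^2\times\Sbb^1$, in which the $y$-circles close up at $\xi=0$.
\item[(ii)] $\xi w_s'\ge\frac14$, and $\xi^{-1/2}e^{2w_s}$ has a positive lower bound.
\item[(iii)] $\phi_s=(2\xi)^\sigma$ and $w_s=\frac12\alpha\sigma(2\xi)^{2\sigma}$ for $\xi\ge\xi_0$.
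\end{enumerate}
\end{lem}

\begin{proof}
Let a dot denote $\xi\frac{d}{d\xi}$, and put $\kappa=\dot w_s$ and $\lambda=\dot\phi_s$. With $(t,x,r)=(\eta,\xi,\xi)$, the quantities \eqref{eq-EFPD} become
\[
\xi^2E_\pm=\kappa-\lambda^2,\qquad F=0,\qquad\xi^2(\Pi\pm D)=\dot\kappa-(\kappa-\lambda^2)\pm\dot\lambda.
\]
We prescribe $\lambda$ as a smooth function of $\kappa\in[\frac14,\infty)$. We require that $0\le\frac{d\lambda}{d\kappa}\le\frac14$, that $\lambda=\frac12$ for $\kappa\le1$, and that $\lambda^2\le\kappa/\alpha$ for $\kappa\ge1$, with equality for large $\kappa$. Choose also a smooth function $\nu(\kappa)\in[\frac32,2]$ that equals $2$ near $\frac14$ and equals $\frac32$ for $\kappa\ge1$. Now solve
\[
\dot\kappa=\nu\,(\kappa-\lambda^2),\qquad\kappa=\tfrac14+c\,\xi^2\ \text{ for small }\xi,
\]
where $c>0$. The solution exists for all $\xi>0$ and increases to infinity. Moreover
\[
\Pi\pm D=\Big(\nu-1\pm\nu\frac{d\lambda}{d\kappa}\Big)E_+,
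\]
and the factor in brackets lies in $[\frac18,1]$. Thus \eqref{eq-ordinary} holds.

For large $\xi$ we have $\dot\kappa=\frac32(1-\alpha^{-1})\kappa=2\sigma\kappa$. Changing $c$ rescales $\xi$, so we can arrange that $\lambda=\sigma(2\xi)^\sigma$ there. We fix the constants of integration in $\phi_s$ and $w_s$ so that (iii) holds. For small $\xi$ the metric is then
\[
c_1^2e^{c\xi^2}(-d\eta^2+d\xi^2)+c_2^2\xi^2dy^2+c_2^{-2}dz^2
\]
for some $c_1,c_2>0$. This is smooth across the axis if $\ell=2\pi c_1/c_2$, and it has $\rho=p_i=c\,c_1^{-2}e^{-c\xi^2}>0$. This proves (i), and (ii) follows from $\kappa\ge\frac14$.
\end{proof}

\section{Ever-expanding closed universes}\label{sec-construction}

We use an ansatz for which \eqref{eq-ordinary} reduces, at late times, to differential inequalities in $x$ alone. We first solve a relaxed form of these inequalities, then pass to a true solution by making the path $\gamma$ oscillate, and finally attach two copies of the static cylinder.

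\subsection{Profiles}

Given functions $\theta,u,m,w_1$ of $x$, we set $\Lambda=e^{\sigma(t+x)}$ and
\begin{equation}\label{eq-ansatz}
r=e^ta(x),\qquad\frac{a'}{a}=1-\theta,\qquad\phi=\Lambda u,\qquad w=\Lambda^2m+t+w_1.
\end{equation}

\begin{defn}\label{defn-profile}
A \emph{profile} consists of smooth functions $\theta,u,m$ and a continuous function $v\ge u'^2$ on an interval. It is \emph{exact} if $v=u'^2$. For $q\in\R$, let
\begin{align*}
e_-(q)&=-\theta m'-q^2,\\
e_+(q)&=(2-\theta)(4\sigma m+m')-(2\sigma u+q)^2,\\
\varpi&=m''+4\sigma m'+2\sigma uu'+v,\\
d&=u''+(1+2\sigma-\theta)u'-\sigma\theta u.
\end{align*}
The profile is \emph{admissible} at a point if, at that point,
\[
e_\pm(q)>0\quad\text{and}\quad0<\varpi<\sqrt{e_+(q)e_-(q)}\qquad\text{whenever }q^2\le v.
\]
Where the profile is exact, we write $e_\pm$ for $e_\pm(u')$.
\end{defn}

One should think of $v$ as the squared slope of a fine zigzag that follows the graph of $u$.

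\begin{lem}\label{lem-ansatz}
For an exact profile, the ansatz \eqref{eq-ansatz} gives
\begin{equation}\label{eq-F}
2F=\theta'+\theta(2-\theta)
\end{equation}
and
\begin{align*}
E_+&=\Lambda^2e_++F+(2-\theta)w_1',&\Pi&=\Lambda^2\varpi+w_1''-\tfrac12F,\\
E_-&=\Lambda^2e_-+F-\theta w_1',&D&=\Lambda d.
\end{align*}
\end{lem}

\begin{proof}
Substitute into \eqref{eq-EFPD}, using $\p_-\Lambda=0$, $\p_+\Lambda=2\sigma\Lambda$, $\p_-r=\theta r$ and $\p_+r=(2-\theta)r$. The summand $t$ of $w$ combines with the last term of $E_\pm$ to give $\frac12(1-a''/a)=F$.
\end{proof}

For a general profile we define $F$ by \eqref{eq-F}. Let
\[
f=\coth x-1,\qquad\zeta=1-e^{-2x},\qquad\text{so that}\qquad f'=-f(2+f),\quad\zeta'=f\zeta.
\]
Introduce coordinates on the part $\eta>\xi$ of the static cylinder by
\begin{equation}\label{eq-hyperbolic}
\eta=e^t\cosh x,\qquad\xi=e^t\sinh x.
\end{equation}
Its metric then has the form \eqref{eq-metric}, with $r=\xi$, $\phi=\phi_s(\xi)$ and $w=w_s(\xi)+t$. Since $2\xi=e^{t+x}\zeta$, in the region $\xi\ge\xi_0$ this is \eqref{eq-ansatz} with $a=\sinh x$, $w_1=0$ and the exact profile
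\begin{equation}\label{eq-static}
\theta=-f,\qquad u=\zeta^\sigma,\qquad m=\tfrac12\alpha\sigma u^2.
\end{equation}
We call \eqref{eq-static} the \emph{static profile}. It has $F=0$ and
\begin{equation}\label{eq-staticvalues}
e_-^s=\frac{\sigma^2}{11}f^2u^2,\qquad e_+^s=\frac{\sigma^2}{11}(2+f)^2u^2,\qquad\varpi^s=\frac{\sigma^2}{22}f(2+f)u^2.
\end{equation}
As $u,u'>0$, we have $e_\pm(q)\ge e^s_\pm$ for $|q|\le u'$. Hence the static profile is admissible everywhere.

\subsection{Collar construction}

We need a profile that is static near $x=0$ and can be reflected at its other end. The function $\theta=\p_-\log r$ must then pass from negative values to the value $1$. At a zero of $\theta$ the tori are marginally trapped and no profile is admissible, so this point needs separate treatment.

\begin{prop}\label{prop-collar}
There are numbers $0<x_*<L$ and a profile on $(0,L]$, with $m>0$ and $F\ge0$, such that:
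\begin{enumerate}
\item[(i)] near $0$ it is the static profile;
\item[(ii)] near $L$ we have $\theta=1$ and $u=v=0$, and $e^{2\sigma x}m$ is an even polynomial in $x-L$;
\item[(iii)] it is admissible at every $x\ne x_*$;
\item[(iv)] $\theta(x_*)=0$ and $F(x_*)>0$, and near $x_*$ the profile is exact and satisfies $e_+>0$, $4\varpi\le\sqrt{e_+e_-}$ and $d^2\le C_1\varpi$ for a constant $C_1$.
\end{enumerate}
\end{prop}

\begin{proof}
We construct the profile from left to right.

\medskip\noindent\emph{Step 1: adding a large constant to $m$.} Define $x_1$ by $f(x_1)=4$. We claim that for arbitrarily large constants $m_0$ there is an admissible profile on $(0,\infty)$ that is static near $0$, and that on $[x_1+1,\infty)$ is the static profile with $m_0$ added to $m$.

We keep $\theta$ and $u$ as in \eqref{eq-static}. For $\delta\in(0,1)$ and a smooth function $\chi\ge0$ with compact support in $(0,x_1+1)$, put
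\[
n=\delta e^{-4\sigma x}\zeta^{-1}\chi,\qquad Z=n'+4\sigma n=\delta e^{-4\sigma x}\zeta^{-1}(\chi'-f\chi),
\]
and
\[
m=\tfrac12\alpha\sigma u^2+\int_0^xn,\qquad v=u'^2+\max\{0,-Z\}.
\]
Then $\varpi=\varpi^s+\max\{0,Z\}$, and $m_0=\int_0^\infty n$.

On $[x_1,x_1+1]$ let $\chi$ be a fixed cut-off function that equals $1$ near $x_1$. On this interval $m'$, $m''$ and $v$ differ from their static values by $O(\delta)$, and the increase in $m$ can only increase $e_+$. We may therefore fix $\delta$ so that the profile is admissible on $[x_1,\infty)$, however $\chi$ is chosen on $(0,x_1]$.

On $(0,x_1]$ we take $\chi=\chi_1(\zeta/\varepsilon_1)\chi_2(\zeta/\varepsilon_2)$, with $0<\varepsilon_2<\varepsilon_1$ small. Here $\chi_1,\chi_2$ are smooth and non-decreasing on $[0,\infty)$ and equal $1$ on $[2,\infty)$. The function $\chi_1$ is concave with $\chi_1(s)=s$ near $0$, and $\chi_2$ vanishes on $[0,1]$. Since $\chi'\ge0$, we have $Z\ge-fn$. Hence $v\le u'^2+fn$, and
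\[
e_-(q)\ge e^s_-\qquad\text{whenever }q^2\le v.
\]
Concavity gives $s\chi_1'(s)\le\chi_1(s)\le s$. It follows that $Z\le0$ where $\zeta\ge2\varepsilon_2$, and that $Z\le Cf/\varepsilon_1$ elsewhere, with $C$ depending only on $\chi_2$. Now $e_-^s/f\to\infty$ as $x\to0$. So, given $\varepsilon_1$, we can choose $\varepsilon_2$ such that $Z<\frac14e^s_-$ on $(0,x_1]$. Since $f\ge4$ there, \eqref{eq-staticvalues} gives $\varpi^s\le\frac34e_-^s$, and thus $0<\varpi<e_-(q)$.

It remains to compare $e_+$ with $e_-$. If $q^2\le v$ then $q^2<fm'$, so
\[
4\sigma uq\le2q^2/f+2\sigma^2fu^2\le2m'+2\sigma^2fu^2.
\]
Therefore
\begin{align*}
e_+(q)-e_-(q)&=4\sigma(2+f)m+2m'-4\sigma^2u^2-4\sigma uq\\
&\ge2\sigma(2+f)(2m-\sigma u^2)>0,
\end{align*}
and the profile is admissible. As $\zeta^{-1}$ is not integrable at $0$, we have $m_0\to\infty$ as $\varepsilon_1\to0$. This proves the claim. The value of $m_0$ will be chosen last.

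\medskip\noindent\emph{Step 2: changing the sign of $\theta$.} Choose a smooth function $\psi$ with $-\frac1{100}\le\psi'\le0$ that equals $1$ until both $x>x_1+1$ and $f<\frac1{100}$, and that has a zero $x_*$ with $\psi'(x_*)<0$. From $x_1+1$ to slightly beyond $x_*$, continue the profile by
\[
\theta=-f\psi,\qquad u'=\sigma f\psi^2u,\qquad m'=\alpha\sigma^2f\psi^3u^2,\qquad v=u'^2.
\]
While $\psi=1$ this agrees with Step 1. Direct computation gives
\[
2F=f\big(f\psi(1-\psi)-\psi'\big),\qquad e_-=\frac{\sigma^2}{11}f^2\psi^4u^2,\qquad\varpi=\sigma^2f\psi^2u^2\mathcal B,
\]
where
\[
\mathcal B=(2+f\psi^2)(1+2\alpha\sigma\psi)-\alpha\psi(2+f)+3\alpha\psi'.
\]
If $0\le\psi\le1$ and $f\le\frac1{100}$, then
\[
\mathcal B\ge2-2\alpha(1-2\sigma)-\alpha f+3\alpha\psi'\ge\frac1{11}-\frac{4\alpha}{100}>0.
\]
Hence, up to a point slightly beyond $x_*$, we have $F\ge0$, the ratio $\varpi/\sqrt{e_-}$ is bounded, and $e_-$ and $\varpi$ are positive except at $x_*$. At $x_*$ we have $\theta'>0$ and $F>0$, and $\varpi$ vanishes to exactly second order. Since $\theta$, $u'$ and $u''$ vanish at $x_*$, so does $d$. This gives $d^2\le C_1\varpi$ near $x_*$.

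To the right of $x_*$, put $N=-m'>0$. The requirements $v\ge u'^2$, $e_-(q)>0$ and $\varpi>0$ read
\begin{equation}\label{eq-switch}
u'^2\le v<\theta N,\qquad N'+4\sigma N<2\sigma uu'+v.
\end{equation}
For fixed values of $(\theta,N,u)$, they define a convex set of triples $(N',u',v)$. We can therefore switch from one choice of this triple to another by interpolating with a cut-off function, over an interval so short that $(\theta,N,u)$ hardly changes. We first switch to $(N',u',v)=(-N,0,0)$, which satisfies \eqref{eq-switch} for every $\theta>0$. We then let $\theta$ increase to the constant value $1$, which keeps $F\ge0$ by \eqref{eq-F}. Finally we switch to $(N',u',v)=(\sigma N,0,\frac12N)$, which satisfies \eqref{eq-switch} because $5\sigma<\frac12$. Let $x_2$ be a point beyond the last switch.

On $[x_1+1,x_2]$ the functions $\theta$, $u$, $v$ and $m-m_0$ do not depend on $m_0$, and $\theta\le1$. Thus $e_+(q)\ge4\sigma m_0-C$ there for $q^2\le v$. For large $m_0$ we obtain $m>0$ and (iii) on this interval, as well as (iv).

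\medskip\noindent\emph{Step 3: levelling off $e^{2\sigma x}m$.} Fix $L_0>0$ and a smooth function $k_0\colon\R\to(0,1]$ with $k_0(0)=\frac12$ and $k_0=1$ on $[L_0,\infty)$, such that
\[
0\le k_0'\le\sigma k_0(1+2k_0),
\]
with equality on the right on $(-\infty,0]$. Near $x_2$ the function $k=N/(2\sigma m)$ solves $k'=\sigma k(1+2k)$, and $k<\frac12$ if $m_0$ is large. It therefore agrees there with $k_0(\,\cdot-x_3)$ for some $x_3>x_2$. Put $L=x_3+L_0+2$, and continue the profile to $[x_2,L]$ by
\[
k=k_0(\,\cdot-x_3),\qquad N=-m'=2\sigma km,\qquad\theta=1,\qquad u'=0,\qquad v=\tfrac12N.
\]
Since $k_0$ is integrable at $-\infty$, we have $m\ge c\,m_0$ on $[x_2,L]$, with $c>0$ independent of $m_0$. From $N'/N=k'/k-2\sigma k\in[-2\sigma,\sigma]$ we get
\[
\tfrac3{16}N\le\varpi\le\tfrac38N.
\]
For $q^2\le v$ we have $e_-(q)\ge\frac12N$. As $N\le2\sigma m$ and $u$ is a constant independent of $m_0$, we also have
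\[
e_+(q)\ge2\sigma m-\big(2\sigma|u|+\sqrt{\sigma m}\big)^2\ge\tfrac23\sigma m\ge\tfrac13N
\]
for large $m_0$. Since $\frac38<\frac1{\sqrt6}$, the profile is admissible on $[x_2,L]$.

\medskip\noindent\emph{Step 4: the right end.} On $[L-2,L]$ we have $k=1$, so the inequalities of Step 3 hold with a margin of order $m_0$. Multiply $u$ by a cut-off function of fixed shape that equals $1$ near $L-2$ and vanishes on $[L-1,L]$. This changes $e_\pm(q)$ and $\varpi$ by $O(\sqrt{m_0})$, and we now fix $m_0$ so large that admissibility is preserved.

On $[L-1,L]$ write $U=e^{2\sigma x}m$ and $\hat v=e^{2\sigma x}v$. Then
\[
e^{2\sigma x}e_\pm(q)=2\sigma U\pm U'-e^{2\sigma x}q^2,\qquad e^{2\sigma x}\varpi=U''-4\sigma^2U+\hat v.
\]
At present $U$ is a constant $U_0$, and $\hat v=\sigma U_0$. For small $\varepsilon>0$, replace $U$ by a smooth function that equals $U_0$ near $L-1$, is $\varepsilon$-close to $U_0$ in $C^1$, satisfies $-\varepsilon\le U''\le\sigma U_0$, and differs from $\frac12\sigma U_0(x-L)^2$ by a constant near $L$. Replace $\hat v$ by $\sigma U_0-U''\ge0$. Then $\varpi$ changes by $O(\varepsilon)$ and the lower bounds for $e_\pm(q)$ drop by at most $O(\varepsilon)$. The profile remains admissible, and (ii) holds.
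\end{proof}

\subsection{Corrugation lemma}

The next lemma replaces the function $v$ by the squared speed of an actual path of metrics. It is a one-dimensional instance of convex integration, in the sense of Nash and Gromov \cite{Gro}. We prove it in Appendix \ref{app}.

\begin{lem}[Corrugation lemma]\label{lem-corrugation}
Suppose a profile with $m>0$ is admissible on a compact interval $I$ and exact near $\p I$. Then there is an exact admissible profile on $I$, with $m>0$ and the same function $\theta$, that agrees with the given one near $\p I$.
\end{lem}

\subsection{Gluing to the static cylinder}

We can now assemble the spacetimes.

\begin{thm}\label{thm-construction}
Let $M$ be $\Sbb^3$, $\Sbb^1\times\Sbb^2$ or a lens space. There is a smooth ordinary metric on $(t_0,\infty)\times M$ for which the slices of constant $t$ are Cauchy surfaces of positive mean curvature, with volume tending to infinity.
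\end{thm}

\begin{proof}
Take the profile of Proposition \ref{prop-collar}, and choose $x_0\in(0,x_*)$ so that it is static on $(0,2x_0]$. Apply Lemma \ref{lem-corrugation} on $[x_0,x_*-\varepsilon]$ and on $[x_*+\varepsilon,L]$, for small $\varepsilon>0$. We obtain an exact profile that is static on $(0,x_0]$ and retains all the properties in the proposition. Let $w_1$ be a smooth function with compact support in $(x_0,L)$ such that
\[
w_1''(x_*)>\tfrac12F(x_*)+\tfrac14C_1.
\]
Define $r,\phi,w$ by \eqref{eq-ansatz}, with $a=\sinh x$ on $(0,x_0]$.

We claim that \eqref{eq-ordinary} holds for $x\in[x_0,L]$ and all large $t$. On a compact set not containing $x_*$ this follows from admissibility. Indeed, $F\ge0$ is independent of $t$, and by Lemma \ref{lem-ansatz},
\[
\Lambda^{-2}E_\pm\to e_\pm,\qquad\Lambda^{-2}(\Pi\pm D)\to\varpi
\]
uniformly as $t\to\infty$. On a small neighbourhood of $x_*$, independent of $t$, we use (iv). It gives $|D|\le\Lambda^2\varpi+\frac14C_1$. By the choice of $w_1$, it follows that
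\[
0<\Pi\pm D\le2\Lambda^2\varpi+C.
\]
Since $\theta(x_*)=0$ and $F(x_*)>0$, we may also assume that $E_-\ge\Lambda^2e_-+c$ with $c>0$, while $E_+\ge\frac12\Lambda^2e_+$ for large $t$. Hence
\[
\sqrt{E_+E_-}\ge\tfrac12\Lambda\sqrt{e_+}\left(\Lambda\sqrt{e_-}+\sqrt c\right)\ge2\Lambda^2\varpi+c'\Lambda
\]
for some $c'>0$. For large $t$ this exceeds both $\Pi\pm D$ and $F$, which proves the claim.

Fix $t_0>0$ so that the claim holds for $t\ge t_0$ and $e^{t_0}\sinh(x_0/2)\ge\xi_0$. Give $y$ and $z$ the period $\ell$. On $0\le x\le x_0$ we use the static cylinder of Lemma \ref{lem-cylinder}, in the coordinates \eqref{eq-hyperbolic}. It coincides with \eqref{eq-ansatz} for $x_0/2\le x\le x_0$. We thus have a smooth ordinary metric on the product of $(t_0,\infty)$ with a solid torus.

Extend it to $L\le x\le2L$ by requiring that $r$ and $w$ be even about $x=L$, and that $\phi$ be either even or odd. Both extensions are smooth by (ii). They are ordinary, because the two halves are isometric. If $\phi$ is even, the $y$-circles close up at both ends and the slices are $\Sbb^1\times\Sbb^2$. If $\phi$ is odd, the $z$-circles close up at $x=2L$ and the slices are $\Sbb^3$. In the second case the standard torus action on $\Sbb^3$ is isometric, and its freely acting cyclic subgroups give all lens spaces as quotients.

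The function $t$ is smooth and has timelike gradient, also on the axes, where $e^{2t}=\eta^2-\xi^2$. Its level sets are compact, so they are Cauchy surfaces. Their volume element is $\Omega r\,dx\,dy\,dz$, and
\[
\p_t\log(\Omega r)=w_t+\tfrac34\ge\tfrac74,
\]
because $m>0$ and $w_s'>0$. So their mean curvature is positive and their volume tends to infinity.
\end{proof}

\section{Future completeness}\label{sec-complete}

We show that the collar grows so quickly that an incomplete geodesic would have to end up in one of the static regions, where conservation of energy excludes it.

\begin{thm}\label{thm-complete}
In the spacetimes of Theorem \ref{thm-construction}, every causal geodesic is future complete. In particular, they have no maximal Cauchy surface.
\end{thm}

\begin{proof}
It is enough to treat $\Sbb^3$ and $\Sbb^1\times\Sbb^2$. Call the static regions $\{x\le x_0\}$ and $\{x\ge2L-x_0\}$ the \emph{caps}, and let $\mathcal Z=\{x_0/2\le x\le2L-x_0/2\}$. Below, $c$ and $C$ are positive constants that may change from line to line. On $\mathcal Z$, by \eqref{eq-ansatz} and $m>0$,
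\begin{equation}\label{eq-growth}
\log\Omega\ge c\,e^{2\sigma t}-C,\qquad|\phi|+|\log r|\le Ce^{\sigma t},
\end{equation}
and the first derivatives of $\log\Omega$, $\phi$ and $\log r$ are $O(e^{2\sigma t})$.

Choose a smooth function $b$ on $[0,2L]$ that equals $x$ on the first cap and $x-2L$ on the second, and set
\[
Y=e^{-t}\big(\cosh b\,\p_t-\sinh b\,\p_x\big).
\]
This vector field is future timelike, and on each cap it is the Killing field $\p_\eta$.

Suppose that a future inextendible causal geodesic has its affine parameter in a bounded interval $[0,s_*)$. Let $V$ be its velocity, and denote affine derivatives by dots. Then $t\to\infty$ along the geodesic, and $|\dot x|\le\dot t$. The energy $\mathcal E=-\bg(Y,V)$ is positive, and on $\mathcal Z$ it is comparable to $e^{-t}\Omega^2\dot t$. It satisfies
\[
\dot{\mathcal E}=-\tfrac12(\mathcal L_Y\bg)(V,V),
\]
which vanishes on the caps.

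We estimate this expression on $\mathcal Z$. The quantities $\bg(V,V)$, $\bg(V,\p_y)$ and $\bg(V,\p_z)$ are conserved. By \eqref{eq-growth}, both $r\gamma(V,V)$ and $\Omega^2(\dot t^2-\dot x^2)=r\gamma(V,V)-\bg(V,V)$ are therefore at most $\exp(Ce^{\sigma t})$. The terms of $(\mathcal L_Y\bg)(V,V)$ in which $Y$ differentiates $\Omega$, $r$ or $\phi$ obey a bound of the same form. The remaining term is
\[
\Omega^2\big(\mathcal L_Y(-dt^2+dx^2)\big)(V,V)=O(e^{-t}\Omega^2\dot t^2)=O(\mathcal E\dot t).
\]
Hence $\dot{\mathcal E}\le C\mathcal E\dot t+\exp(Ce^{\sigma t})$ along the whole geodesic. Since $s_*<\infty$ and $t$ is increasing, Gronwall's inequality gives $\mathcal E\le\exp(Ce^{\sigma t})$. By the first inequality in \eqref{eq-growth},
\[
|\dot x|\le\dot t\le Ce^t\Omega^{-2}\mathcal E\le1\qquad\text{on }\mathcal Z,
\]
once $t$ is large.

Suppose the geodesic is outside the caps at a parameter sufficiently close to $s_*$. As $|\dot x|\le1$ on $\mathcal Z$, it then stays in $\mathcal Z$. There $\dot t\le1$, so $t$ is bounded, which is a contradiction. Hence the geodesic eventually stays in one cap. There $\mathcal E=\xi^{-1/2}e^{2w_s}\dot\eta$ is constant, so $\dot\eta$ is bounded by Lemma \ref{lem-cylinder}(ii). This contradicts $\eta\ge e^t\to\infty$.

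The last assertion follows from Lemma \ref{lem-nomax}.
\end{proof}

\begin{rem}
The conjecture is sometimes stated for maximally extended spacetimes \cite{BGT}. We have not prescribed the past of our examples, but this does not affect the conclusion. Any ordinary globally hyperbolic extension with the same Cauchy surfaces has the same complete future, and by Lemma \ref{lem-nomax} it still has no maximal Cauchy surface.
\end{rem}

\section{Arbitrary spatial topology}\label{sec-any}

The second construction is local. We write down a region that contains the entire past of an observer with infinite lifetime, and then use a collar to insert its initial data into an arbitrary manifold.

\begin{lem}\label{lem-model}
On $\mathbf N=\{t<0,\ x^2<\frac{21}{20}t^2\}\times\Tbb^2$ consider the metric \eqref{eq-metric} with
\[
r=|t|^{-120},\qquad\phi=\lambda\Big(\frac{x^2}{t^2}+\frac12\log|t|\Big),\qquad w=\frac{3\lambda^2}{10}\Big(\frac{x^2}{t^2}-\log|t|\Big).
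\]
If the constant $\lambda$ is large, then $\mathbf N$ is ordinary and $\varepsilon\rho\le p_i\le(1-\varepsilon)\rho$ for some $\varepsilon>0$. The lines $x=0$, with $y$ and $z$ constant, are future complete timelike geodesics.
\end{lem}

\begin{proof}
Put $s=x/|t|$. Then
\[
|t|\,\p_\pm w=\tfrac3{10}\lambda^2(2s^2\pm2s+1)\ge\tfrac3{20}\lambda^2,\qquad|t|\,\p_\pm\phi=\lambda\big(2s^2\pm2s-\tfrac12\big),
\]
and $|t|\,\p_\pm r=120\,r$. For $s^2\le\frac{21}{20}$ we have $(2s^2\pm2s-\frac12)^2<14$. Thus, as $\lambda\to\infty$,
\[
t^2E_\pm\ge4\lambda^2-O(1),\qquad t^2F=7260,\qquad t^2D=O(\lambda).
\]
Since $t^2\Box w=\frac3{10}\lambda^2(1-6s^2)$, we also find
\[
t^2\Pi=\lambda^2\Big(\frac1{20}+4s^2\Big(\frac{21}{20}-s^2\Big)\Big)-3630.
\]
The coefficient of $\lambda^2$ lies between $\frac1{20}$ and $2$. So for large $\lambda$ the metric is strictly ordinary for $s^2\le\frac{21}{20}$, by Corollary \ref{cor-ordinary}. The ratios $p_i/\rho$ are continuous functions of $s$ alone, which gives $\varepsilon$.

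The lines $x=0$ are geodesics because the metric is even in $x$. Along them $\Omega=|t|^{30-3\lambda^2/10}$, which is not integrable at $t=0$ for large $\lambda$.
\end{proof}

\begin{thm}\label{thm-any}
Every closed connected $3$-manifold $M$ is a Cauchy surface of an ordinary spacetime that contains a future complete timelike geodesic, has no maximal Cauchy surface, and satisfies $\varepsilon\rho\le p_i\le(1-\varepsilon)\rho$ for some $\varepsilon>0$.
\end{thm}

\begin{proof}
We first construct initial data. Fix $b>1$ with $b^2<\frac{21}{20}$. In terms of arclength $s$ in the $x$-direction, the data induced by $\mathbf N$ on $\{t=-1,\ |x|\le b\}$ has the form
\[
g=ds^2+\gamma(s),\qquad K_0=\kappa(s)\,ds^2+k(s),
\]
where $\gamma$ and $k$ are translation-invariant tensors on $\Tbb^2$, $\tr_\gamma\gamma'=0$ and $\tr_\gamma k>0$. For any collar of this form, \eqref{eq-constraints} gives (compare \cite[Section 3]{MW})
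\begin{equation}\label{eq-collar}
\begin{aligned}
\mu&=\kappa\tr_\gamma k+\tfrac12\big((\tr_\gamma k)^2-|k|^2\big)-\tfrac18|\gamma'|^2,\\
J&=-\big((\tr_\gamma k)'+\tfrac12\langle\gamma',k\rangle\big)\,ds.
\end{aligned}
\end{equation}
Embed $[-b,b]\times\Tbb^2$ in a ball in $M$, and extend $g$ to $M$ in any way. Choose a constant $h>0$ with $R_g+6h^2>0$, so that the data $(g,hg)$ satisfies $\mu>|J|$. Let $\chi(x)\in[0,1]$ equal $1$ near $[-1,1]$ and vanish near $\pm b$. Set $K=hg$ outside the collar, and on the collar set
\[
K=\chi K_0+(1-\chi)hg+\kappa_1ds^2,
\]
where $\kappa_1(x)\ge0$ has compact support in $\{1<|x|<b\}$. The trace of $K$ over the tori is positive. By \eqref{eq-collar}, the term $\kappa_1ds^2$ therefore raises $\mu$ by a positive multiple of $\kappa_1$ and leaves $J$ unchanged. Taking $\kappa_1$ large on the closure of $\{0<\chi<1\}$, we obtain $\mu>|J|$ on all of $M$. Near $\{|x|\le1\}$, the data $(g,K)$ is that of $\mathbf N$.

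Next we thicken the data to a spacetime, by a standard argument. For a metric $-d\tau^2+g+2\tau K+\tau^2Q+O(\tau^3)$, the normal components of $G$ at $\tau=0$ are given by $\mu$ and $J$. The tangential part is $Q-(\tr Q)g$ plus terms independent of $Q$. So we can choose $Q$ to make the tangential part equal to $\mu^{-1}J\otimes J+\delta g$. Then $G$ is the square of a timelike covector plus $\delta g$, and it satisfies \eqref{eq-cone} for small $\delta>0$.

Write $\mathbf N$ in Gaussian coordinates off $\{t=-1\}$ as $-d\tau^2+\hat g_\tau$. Choose $b'>1$ and a cut-off function $\hat\chi$ on $M$ that equals $1$ on $\{|x|\le b'\}$ and is supported where $(g,K)$ is the data of $\mathbf N$. Consider
\[
-d\tau^2+\hat\chi\,\hat g_\tau+(1-\hat\chi)(g+2\tau K+\tau^2Q).
\]
At $\tau=0$ its Einstein tensor is a convex combination of two tensors satisfying \eqref{eq-cone}. It is therefore strictly ordinary on $[-\tau_0,\tau_0]\times M$ for some $\tau_0>0$. Let $\mathbf S=(-\tau_0,\tau_0)\times M$. For small $\tau_0$, the part $\mathbf O=(-\tau_0,\tau_0)\times\{|x|<b'\}$ of $\mathbf S$ is identified with an open subset of $\mathbf N$, and its lateral boundary avoids the closure of
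\[
\mathbf T=\{-1<t<0,\ |x|<|t|\}\times\Tbb^2.
\]

Let $\bM$ be the union of $\mathbf S$ and $\mathbf T$, glued along $\mathbf O\cap\mathbf T$. A sequence in $\mathbf O\cap\mathbf T$ that converges in $\mathbf S$ has its limit in $\mathbf O\subset\mathbf N$, so $\bM$ is Hausdorff. An inextendible causal curve through a point of $\mathbf T$, followed to the past, stays in $\mathbf T$ until it reaches $\{t=-1,\ |x|<1\}$. One through a point of $\mathbf S$, followed in the direction of decreasing $|\tau|$, reaches $\{\tau=0\}$ because $M$ is compact. The hypersurface $\{\tau=0\}$ is spacelike and separates $\bM$, so it is crossed only once. It is thus a Cauchy surface.

The region $\mathbf T$ contains the complete geodesics of Lemma \ref{lem-model}. The uniform bounds on $p_i/\rho$ hold on $\mathbf T$ by that lemma, and on $\mathbf S$ by compactness. Lemma \ref{lem-nomax} excludes maximal Cauchy surfaces.
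\end{proof}

\begin{rem}\label{rem-open}
Both constructions use the freedom, granted by the conjecture, to prescribe an anisotropic stress. In Theorem \ref{thm-A} the pressure along the collar equals $\rho$ in the caps and approaches $\rho$ elsewhere at late times, and in Theorem \ref{thm-B} the constant $\varepsilon$ is small. We do not know whether a universe with Cauchy surface $\Sbb^3$ can expand forever if its pressures are small compared with its density, or if it solves the vacuum or Einstein--Vlasov equations. Our results show that a proof of recollapse in those cases must use more than the dominant energy condition and the sign of the pressures.
\end{rem}

\appendix

\section{Corrugation lemma}\label{app}

\begin{proof}[Proof of Lemma \ref{lem-corrugation}]
The admissibility inequalities are strict and $I$ is compact. After mollifying $v-u'^2$, we may therefore assume that $v$ is smooth. Let $I'$ be a compact interval in the interior of $I$ outside which $v=u'^2$.

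Divide $I'$ into $j$ equal subintervals. On each of them, replace $u'$ by the function that equals $\sqrt v$ on an initial segment and $-\sqrt v$ on the rest. Since $|u'|\le\sqrt v$, the switching point can be chosen so that the integral over the subinterval is unchanged. Integrating gives a Lipschitz function $\hat u_j$ with $\hat u_j'^2=v$ almost everywhere, $\hat u_j=u$ outside $I'$, and $\hat u_j\to u$ uniformly. Mollify $\hat u_j-u$ at a sufficiently small scale and add the result to $u$. We obtain smooth functions $u_j$, equal to $u$ near $\p I$, such that
\[
u_j\to u\ \text{ uniformly},\qquad|u_j'|\le\sqrt v+\tfrac1j,\qquad u_j'^2\to v\ \text{ in }L^1(I).
\]
The functions
\[
\beta_j=\sigma(u^2-u_j^2)'+v-u_j'^2
\]
are smooth and vanish near $\p I$. Their primitives from the left endpoint tend to zero uniformly, so $\int_I\beta_j\to0$ and $\int_Ix\beta_j\to0$. Subtracting a combination of two fixed bump functions, with coefficients tending to zero, gives functions $\tilde\beta_j$ for which both integrals vanish. Define $m_j$ by $m_j''=m''+\tilde\beta_j$, with $m_j=m$ near the left endpoint. Then $m_j=m$ near the right endpoint as well, and $m_j\to m$ in $C^1(I)$.

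For the exact profile $(\theta,u_j,m_j)$ we have
\[
\varpi_j=m_j''+4\sigma m_j'+2\sigma u_ju_j'+u_j'^2=\varpi+4\sigma(m_j'-m')+\tilde\beta_j-\beta_j,
\]
which converges uniformly to $\varpi$. If $|q|\le|u_j'|$, then $q$ is within $1/j$ of some $\bar q$ with $\bar q^2\le v$. The values $e_\pm(q)$ of the new profile then differ from the values $e_\pm(\bar q)$ of the old one by an amount that tends to zero uniformly. By compactness, the new profile is admissible and $m_j>0$ for all large $j$.
\end{proof}

\end{document}
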